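\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\RInd}{\operatorname{RInd}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\FF}{\mathfrak F}
\newcommand{\OO}{\mathfrak O}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\X}{\mathbf X}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Perfect modules over the Hecke differential graded algebra]{\textbf{Perfect modules over the modular pro-$p$ Iwahori-Hecke differential graded algebra}}
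\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\FF\neq\Qp$ be a finite extension of $\Qp$, let $G$ be a split reductive group over $\FF$, and let $k$ be an algebraically closed field of characteristic $p$. We consider the compact objects in the derived category of smooth $k$-representations of $G$. When the pro-$p$ Iwahori subgroup is torsion free, these are the perfect modules over the Hecke differential graded algebra.

We prove that they are controlled by the principal series. Every nonzero compact object has a nonzero $\Ext$-group with a representation parabolically induced from a character, and an endomorphism is nilpotent as soon as it is nilpotent on all these $\Ext$-groups. We deduce that the endomorphism ring of a compact object has a nil Jacobson radical, modulo which it embeds into finitely many matrix algebras over fields. The first assertion is false for $\FF=\Qp$, and it is false over the complex numbers.
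\end{abstract}

\tableofcontents

\section{Introduction}

Let $\FF$ be a finite extension of $\Qp$ and let $G$ be the group of $\FF$-points of a split connected reductive group $\mathbf G$. Given an algebraically closed field $k$, we write $\Mod(G)$ for the category of smooth $k$-representations of $G$ and $D(G)$ for its derived category.

For $k=\mathbb C$, Bernstein's decomposition \cite{Ber} shows that the principal series account for only a part of $D(G)$. If $G$ is semisimple and nontrivial, then an irreducible supercuspidal representation is a compact object without any $\Ext$-groups with principal series.

Suppose that $k$ has characteristic $p$. If the pro-$p$ Iwahori subgroup $I$ is torsion free, Schneider \cite{SDGA} identifies $D(G)$ with the derived category of a differential graded algebra $H^\bullet$. The compact objects correspond to the perfect $H^\bullet$-modules. Ollivier and Schneider \cite{OS1} began the study of this category by describing the product and the duality in the cohomology algebra $E^*$ of $H^\bullet$. Explicit computations in rank one followed (\cite{OS2}, \cite{KOS}), and for ${\rm GL}_2(\Qp)$ there is now a description of $D(G)$ by sheaves on a stack of Galois representations \cite{DEG}. For general $G$ the usual tools are missing. The supersingular representations are not classified, and by \cite{SS3} the center of the category of compact objects comes, up to nilpotents, from the center of $G$.

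The conjecture of Emerton, Gee and Hellmann \cite{EGH} nevertheless suggests that compact objects behave like coherent complexes. They should be detected by points, and their endomorphism rings should be close to matrix rings over commutative rings. We prove statements of this kind for all split groups and all $p$, provided that $\FF\neq\Qp$. It turns out that no supersingular representation is needed. By a \emph{degenerate principal series} we mean a representation $\Ind_P^G\chi$, where $P$ is any parabolic subgroup (the Borel subgroup and $G$ included) and $\chi$ is a smooth character of its Levi quotient. Let $\FF\neq\Qp$ and let $C$ be a compact object of $D(G)$.

\begin{itemize}
\item[-] If $C\neq0$, then $\Ext^*(C,\Ind_P^G\chi)\neq0$ for some degenerate principal series (Theorem \ref{thm:detect}). Hence a morphism of perfect $H^\bullet$-modules is a quasi-isomorphism if it is bijective on these finite dimensional spaces.

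\item[-] An endomorphism of $C$ which is nilpotent on all these spaces is nilpotent (Theorem \ref{thm:nilp}).

\item[-] Every eigenvalue of an endomorphism of $C$ on $\Ext^*(C,V)$, for an arbitrary smooth representation $V$, already occurs for a degenerate principal series (Corollary \ref{coro:eigen}).

\item[-] The Jacobson radical of $\End(C)$ is nil, and the quotient embeds into a finite product of matrix algebras over fields whose transcendence degree over $k$ is at most the rank of $\mathbf G$ (Corollary \ref{coro:PI}).
\end{itemize}

The first statement is a derived form of the Jacquet--Casselman subrepresentation theorem in which the supercuspidal case has disappeared. The hypothesis on $\FF$ cannot be dropped (Remark \ref{rema:Qp}). We do not know whether the radical in the last statement is nilpotent.

The proof has three steps. In \S\ref{sec:infinity} we show that the cone of the map from compact induction to derived smooth induction is built from parabolically induced representations. This map is the source of the injection $E^i\to(E^{d-i})^\vee$, $d=\dim G$, whose image is determined in \cite{OS1}. The description of the cone is a mod $p$ counterpart of the asymptotics of Bezrukavnikov and Kazhdan (\cite{BK}, \cite{BBK}), and the derived functors of smooth induction were first studied in \cite{SS2}. In \S\ref{sec:growth} we show that, for $\FF\neq\Qp$, a representation without vectors fixed by a simple factor grows faster than one of Gelfand--Kirillov dimension $r$, the semisimple rank. For admissible representations and $r=1$ this is due to Timmins \cite{Tim}. Our argument rests on a rigidity theorem of Hu, Morra and Schraen \cite{HMS} (see also \cite{Ard}). In \S\ref{sec:cusp} we take a hypothetical counterexample and compare its smooth dual with its dual in the style of Schneider and Stuhler \cite{SchSt}. Since the building has dimension $r$, this produces a representation of dimension at most $r$, which is impossible.

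The closest earlier result is the theorem of Schraen \cite{Schr} and Wu \cite{Wu} that supersingular representations of ${\rm GL}_2(\FF)$ are not finitely presented when $\FF\neq\Qp$. The theorems of \S\ref{sec:detect} are modelled on the detection and nilpotence theorems for perfect complexes over a commutative ring (cf.\ \cite{Nee}).

\section{Notations and preliminaries}\label{sec:not}

The field $k$ is algebraically closed of characteristic $p$. The field $\FF$ is a finite extension of $\Qp$, for now possibly equal to $\Qp$. It has ring of integers $\OO$, normalized valuation $\val$, and residue field $\mathbb F_q$.

\subsection{The groups}

We fix a split maximal torus $\mathbf T$ of $\mathbf G$, with root system $\Phi$ and a basis $\Pi$, and we put $r:=|\Pi|$. In order to argue by induction we also fix a closed subgroup $S$ of the center of $\mathbf G(\FF)$ and put
\[
G:=\mathbf G(\FF)/S .
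\]
Let $d$ be its dimension as a $p$-adic Lie group. The torus $T$, the root subgroups $U_\alpha$, the parabolic subgroups $P=LN$ of $G$ and the subgroup $G_\OO$ are the images of the corresponding subgroups of $\mathbf G(\FF)$, the last one being the image of $\mathbf G(\OO)$. The Levi subgroups $L$ are groups of the same kind as $G$.

For each irreducible component $\Phi^{(i)}$ of $\Phi$, the root subgroups $U_\alpha$ with $\alpha\in\Phi^{(i)}$ generate a closed normal subgroup $G^{(i)}$. We choose a discrete, free abelian, cocompact subgroup $Z$ of the image in $G$ of the center of $\mathbf G(\FF)$, and we put $R:=k[Z]$.

\begin{lemma}\label{lemma:groups}
\begin{itemize}
\item[i.] The groups $G/Z$ and $G/G^{(i)}$ are of the same kind as $G$, the latter with smaller semisimple rank.
\item[ii.] An open subgroup of $G$ which contains $U_\beta$ for some $\beta\in\Phi^{(i)}$ contains $G^{(i)}$.
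\item[iii.] Any character $Z\to k^\times$ extends to a smooth character of $G$.
\end{itemize}
\end{lemma}
\begin{proof}
i. The case of $G/Z$ is clear. Let $L$ be the Levi subgroup with roots $\Phi\setminus\Phi^{(i)}$. Then $G=LG^{(i)}$, and $L\cap G^{(i)}$ comes from a central subgroup of the algebraic Levi subgroup.

ii. An open subgroup of ${\rm SL}_2(\FF)$ which contains a root subgroup is all of ${\rm SL}_2(\FF)$. So our subgroup contains $\check\beta(\FF^\times)$, and therefore every $U_\alpha$ with $\langle\check\beta,\alpha\rangle\neq0$. Now use the irreducibility of $\Phi^{(i)}$.

iii. The open normal subgroup $G_\OO\prod_iG^{(i)}$ has an abelian quotient. It meets the center in a compact subgroup and hence meets $Z$ trivially. Finally $k^\times$ is divisible.
\end{proof}

\subsection{Uniform subgroups}

The Lie algebra of $G$ is the direct sum of its center and of the Lie algebras of the $G^{(i)}$. It has an $\Ad(G)$-stable neighborhood of zero on which $\exp$ is defined, injective and equivariant. Inside this neighborhood we fix a $G_\OO$-stable $\mathbb Z_p$-lattice $\mathfrak k$ which is compatible with the direct sum, satisfies $[\mathfrak k,\mathfrak k]\subseteq p^2\mathfrak k$, and is so small that $\exp(\mathfrak k)\subseteq G_\OO$. We put
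\[
K_n:=\exp(p^n\mathfrak k)\qquad\text{and}\qquad K:=K_0 .
\]
Whatever we prove for $K$ holds for every $K_n$.

The groups $K\cap g^{-1}K_ng=\exp(\mathfrak k\cap p^n\Ad(g)^{-1}\mathfrak k)$ are uniform. By Lazard's theorem (\cite{Laz}, \cite{SW} \S5.1) each such group $\exp(\mathfrak l)$ is a Poincar\'e group of dimension $d$, and
\begin{equation}\label{f:lazard}
H^*(\exp(\mathfrak l),k)=\textstyle\bigwedge^*\Hom(\mathfrak l/p\mathfrak l,k).
\end{equation}

\begin{lemma}\label{lemma:duality}
Let $W$ be an injective $R$-module, viewed as a representation of $KZ=K\times Z$ on which $K$ acts trivially. For $C$ in $D(KZ)$ there is a natural isomorphism
\[
\Hom_{D(KZ)}(C,W[j])\cong\Hom_R(H^{d-j}(K,C),W).
\]
\end{lemma}
\begin{proof}
A morphism $C\to W[j]$ induces a map $H^{d-j}(K,C)\to H^d(K,W)\cong W$. Both sides are cohomological functors in $C$ which turn sums into products. On the compact generator $\ind_K^{KZ}k$ the map is bijective by Poincar\'e duality.
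\end{proof}

\subsection{Compact objects}\label{subsec:compact}

Induced representations consist of functions with $\varphi(gh)=h^{-1}\varphi(g)$, and $G$ acts by left translations. For $C$ and $V$ in $D(G)$ we abbreviate $\Ext^i(C,V):=\Hom_{D(G)}(C,V[i])$.

By \cite{SDGA} the representation $\X_K:=\ind_K^Gk$ is a compact generator of $D(G)$. The compact objects therefore form the thick subcategory generated by $\X_K$. If $C$ is compact, it follows that $C$ is bounded, that $\Ext^i(C,-)$ commutes with filtered colimits in $\Mod(G)$, and that $\Ext^*(C,V)$ is finite dimensional for admissible $V$.

Heyer (\cite{Hey} Thm.\ A) has shown that inflation along a surjection of $p$-adic Lie groups has a left adjoint on derived categories. Consequently so does $\Ind_P^G:D(L)\to D(G)$. As inflation and parabolic induction commute with direct sums, these left adjoints preserve compact objects.

We call a representation \emph{induced} if it is a finite direct sum of representations $\Ind_P^G\sigma$ with $P\neq G$ and $\sigma$ in $\Mod(L)$. An object $C$ is \emph{cuspidal} if $\Ext^*(C,V)=0$ for all induced $V$.

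\section{Derived smooth induction at infinity}\label{sec:infinity}

Throughout this section $W$ is an $R$-module, viewed as a representation of $KZ$ on which $K$ acts trivially.

\subsection{The higher direct images}

For an open subgroup $U\subseteq G$ and $V$ in $\Mod(U)$, Frobenius reciprocity and the Mackey formula give
\begin{equation}\label{f:RInd}
H^i(\RInd_U^GV)=\varinjlim_n\ \prod_{g\in K_n\backslash G/U}H^i(U\cap g^{-1}K_ng,V).
\end{equation}
In other words, a class is represented by a left $K_n$-invariant function $g\mapsto\varphi(g)\in H^i(U\cap g^{-1}K_ng,V)$ with $\varphi(gu)=(u^{-1})_*\varphi(g)$ for $u\in U$. The transition maps are restrictions. The groups \eqref{f:RInd} vanish for $i>d$. We put $\mathcal H^i:=H^i(\RInd_{KZ}^GW)$.

\begin{lemma}\label{lemma:surj}
Restriction defines a surjection $\Ind_{KZ}^G(H^i(K,k)\otimes_kW)\to\mathcal H^i$.
\end{lemma}
\begin{proof}
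We have $KZ\cap g^{-1}K_ng=K\cap g^{-1}K_ng$. It suffices to show, for every $g$, that the restriction to $K\cap g^{-1}K_{n+1}g$ of a class in $H^*(K\cap g^{-1}K_ng,k)$ extends to $K$. By \eqref{f:lazard} we need only consider degree one. Put $\mathfrak u:=p^n\Ad(g)^{-1}\mathfrak k$. An additive map $\mathfrak k\cap\mathfrak u\to k$ vanishes on $p\mathfrak k\cap p\mathfrak u$. Its restriction to $\mathfrak k\cap p\mathfrak u$ therefore factors through $(\mathfrak k\cap p\mathfrak u)/(p\mathfrak k\cap p\mathfrak u)$, which is a subspace of $\mathfrak k/p\mathfrak k$.
\end{proof}

\subsection{Germs along the faces of the Weyl chamber}

Any $g\in G$ has a Cartan decomposition $g=\kappa t\kappa'$ with $\kappa,\kappa'\in G_\OO$ and $t\in T$ such that $\ell_\alpha(g):=-\val\alpha(t)\geq0$ for $\alpha\in\Pi$. For fixed $h\in G$ the difference $\ell_\alpha(hg)-\ell_\alpha(g)$ is bounded.

The ring $\mathcal A:=\Ind_{KZ}^Gk$ acts on the $\mathcal H^i$ by pointwise multiplication, compatibly with $G$. Let $e_{\alpha,n}\in\mathcal A$ be the characteristic function of $\{\ell_\alpha\leq n\}$. For a smooth $G$-equivariant $\mathcal A$-module $M$ and $J\subseteq\Pi$ we define the $G$-representations
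\[
M_c:=\bigcup_n\Big(\prod_{\alpha\in\Pi}e_{\alpha,n}\Big)M\qquad\text{and}\qquad M^J:=M\Big/\sum_{\alpha\in J}\bigcup_ne_{\alpha,n}M .
\]
The alternating complex
\begin{equation}\label{f:cech}
0\to M_c\to M\to\bigoplus_{|J|=1}M^J\to\bigoplus_{|J|=2}M^J\to\cdots\to M^\Pi\to0
\end{equation}
is exact. Indeed it is the colimit of the analogous complexes for fixed $n$, and their exactness is seen by decomposing $M$ under the commuting idempotents $e_{\alpha,n}$.

\begin{lemma}\label{lemma:induced}
Let $J\neq\emptyset$, and let $P=LN$ be the standard parabolic subgroup for which $L$ has the simple roots $\Pi\setminus J$. Then $(\mathcal H^i)^J\cong\Ind_P^G\sigma$ for some $\sigma$ in $\Mod(L)$.
\end{lemma}
\begin{proof}
Put $m(g):=\min_{\alpha\in J}\ell_\alpha(g)$. Choose a Cartan decomposition $g=\kappa t\kappa'$ for each $g$ and put $b(g):=\kappa P\in G/P$.

\textit{Step 1:} For fixed $h\in G$ and arbitrary choices of decompositions, the distance between $b(hg)$ and $hb(g)$ tends to zero uniformly as $m(g)\to\infty$.

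Take an irreducible algebraic representation of the adjoint group whose highest weight line has stabilizer $P$. Let $\omega$ be the highest weight and ${\rm pr}$ the projection onto this line. Fix a $G_\OO$-invariant norm for which the weight spaces are orthogonal. Then $\omega(t)^{-1}g$ differs from $\kappa\circ{\rm pr}\circ\kappa'$ by an operator of norm at most $q^{-m(g)}$. Hence $hg$, rescaled to have norm one, is within $O(q^{-m(g)})$ of a rank one operator with image $hb(g)$, and also of one with image $b(hg)$. So these two lines are close.

\textit{Step 2:} By Step 1, composition with $b$ defines a $G$-equivariant ring homomorphism $C^\infty(G/P,k)\to\mathcal A^J$. Thus $M:=(\mathcal H^i)^J$ is the space of sections of an equivariant sheaf on the profinite space $G/P$. Let $\sigma$ be its stalk at the base point. The natural map $M\to\Ind_P^G\sigma$ is $C^\infty(G/P,k)$-linear and bijective on all stalks, and so it is bijective.

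\textit{Step 3:} It remains to see that $N$ acts trivially on $\sigma$. By Lemma \ref{lemma:surj} it suffices to prove the following, for $\varphi\in\Ind_{KZ}^G(H^i(K,k)\otimes W)$ and $y\in N$: we have $\varphi(yg)=\varphi(g)$ whenever $m(g)$ is large and $b(g)$ is close to the base point. In this situation $g=up_0t\kappa'$ with $u$ close to $1$ and $p_0\in P\cap G_\OO$. We write
\[
yg=(yuy^{-1})\cdot p_0t\cdot(t^{-1}p_0^{-1}yp_0t)\cdot\kappa' .
\]
Both $u$ and $yuy^{-1}$ lie in an open subgroup fixing $\varphi$. The element $p_0^{-1}yp_0$ lies in a fixed compact subset of $N$, so its conjugate by $t^{-1}$ lies in $K$ for large $m(g)$. As $\kappa'$ normalizes $K$, we obtain $\varphi(yg)=\varphi(p_0t\kappa')=\varphi(g)$.
\end{proof}

\begin{proposition}\label{prop:cone}
The cone of $\ind_{KZ}^GW\to\RInd_{KZ}^GW$ is an iterated extension of at most $r(d+1)$ shifts of induced representations.
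\end{proposition}
\begin{proof}
A class in $\mathcal H^i_c$ is supported on finitely many cosets $gKZ$. Hence $\mathcal H^0_c=\ind_{KZ}^GW$. Moreover $\mathcal H^i_c=0$ for $i>0$, since finitely many classes of positive degree are killed by restriction to sufficiently small open subgroups. The cone therefore has the cohomology groups $\mathcal H^i/\mathcal H^i_c$ for $0\leq i\leq d$. By \eqref{f:cech} and Lemma \ref{lemma:induced} each of them has a resolution by $r$ induced representations.
\end{proof}

\subsection{A finiteness property}

\begin{corollary}\label{coro:finite}
Let $C$ be compact.
\begin{itemize}
\item[i.] Let $f\in\End(C)$ act by zero on $\Ext^*(C,V)$ for all induced $V$. Then the image of $f^{r(d+1)+1}$ on $H^*(K,C)$ is a finitely generated $R$-module.
\item[ii.] If $C$ is cuspidal, then $H^*(K,C)$ is finitely generated over $R$, and
\[
\Ext^j(C,\ind_{KZ}^GW)\cong\Hom_{D(KZ)}(C,W[j])\qquad\text{for all $W$ and $j$.}
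\]
\end{itemize}
\end{corollary}
\begin{proof}
i. Put $f':=f^{r(d+1)+1}$. Choose an embedding $\iota$ of $H^{d-j}(K,C)$ into an injective $R$-module $W$. By Lemma \ref{lemma:duality} we may view $\iota$ as an element of $\Ext^j(C,\RInd_{KZ}^GW)$. By Proposition \ref{prop:cone}, $f'$ kills all morphisms from $C$ to shifts of the cone. So $\iota\circ f'$ comes from $\Ext^j(C,\ind_{KZ}^GW)$. Since $C$ is compact, it even comes from $\Ext^j(C,\ind_{KZ}^GW_0)$ for a finitely generated submodule $W_0\subseteq W$. The image of $\iota\circ f'$ then lies in $W_0$, and $R$ is noetherian.

ii. Apply i.\ to the identity, and use Proposition \ref{prop:cone} once more.
\end{proof}

\section{A lower bound for the growth of smooth representations}\label{sec:growth}

In this section we \textbf{assume} that $\FF\neq\Qp$, and we fix an element $\xi\in\OO\setminus\mathbb Z_p$.

\subsection{A zero estimate}

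Let $\mathbb L\supseteq k$ be an algebraically closed field, complete for a valuation $w:\mathbb L\to\mathbb R\cup\{\infty\}$ which is trivial on $k$. Let $O$ be its valuation ring and $\mathfrak m$ the maximal ideal. We fix a nontrivial continuous character $\chi:\FF\to1+\mathfrak m$. Since $\chi(pa)=\chi(a)^p$, it is nontrivial on every open subgroup. For $m\in\mathbb Z$ we consider the subgroups
\[
\Sigma_m:=\{(\chi(a),\chi(\xi a)):a\in p^m\OO\}\subseteq(1+\mathfrak m)^2 .
\]
For $x=(x_1,x_2)\in(1+\mathfrak m)^2$, $\rho>0$, and $h=\sum c_{ij}(X-x_1)^i(Y-x_2)^j\in O[X,Y]$ we put
\[
w_{x,\rho}(h):=\min_{i,j}\big(w(c_{ij})+(i+j)\rho\big)\ \leq\ w(h(x)).
\]
Let $\mathrm{Fr}$ denote the operation of raising coefficients to the $p$-th power. We have
\begin{equation}\label{f:frob}
\mathrm{Fr}(h)(x^p)=h(x)^p,\qquad w_{x^p,p\rho}(\mathrm{Fr}(h))=p\,w_{x,\rho}(h),\qquad\Sigma_{m+1}=\Sigma_m^p .
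\end{equation}

\begin{lemma}\label{lemma:dense}
There is an integer $e\geq1$ with the following property. If $h\in O[X,Y]$ satisfies $w(h)\geq p^{m+e}$ at all points of $x\Sigma_m$, then $w_{x,p^m}(h)\geq6p^{m+1}$.
\end{lemma}
\begin{proof}
By translation and \eqref{f:frob} we may assume that $x=(1,1)$ and $m=0$. We use the coordinates $U=X-1$ and $V=Y-1$. Suppose that for every $e$ there is a counterexample $h_e$. It has a coefficient of valuation $<6p$ in a degree $<6p$.

Fix a nonprincipal ultrafilter. Let $\mathbb L'\supseteq\mathbb L$ be the completion of the field of bounded sequences in $\mathbb L$ modulo those tending to zero along the ultrafilter. The coefficientwise limit of the $h_e$ is a nonzero power series over the valuation ring of $\mathbb L'$. It vanishes on $\Sigma_0$: at a given point, the terms of high degree of the $h_e$ are small uniformly in $e$.

The ring of convergent power series in $U,V$ over $\mathbb L'$ is a regular local ring of dimension two in which Weierstrass preparation holds (\cite{Nag} \S45). Let $\mathfrak p$ be the ideal of those series which vanish on $\Sigma_m$ for large $m$. It is radical and nonzero, and $U\notin\mathfrak p$. Hence it is principal. It has a unique generator which is a power of $U$ times a Weierstrass polynomial in $V$. By \eqref{f:frob} the ideal $\mathfrak p$ is stable under $\mathrm{Fr}^{\pm1}$, so this generator $h$ lies in $\mathbb F_p[[U,V]]$. Using \eqref{f:frob} again we see that $h$ vanishes on all of $\Sigma_0$.

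As $1$ and $\xi$ are linearly independent over $\mathbb Z_p$, the element $h([1]-1,[\xi]-1)$ of the Iwasawa algebra $\mathbb F_p[[\OO]]$ is nonzero. It lies in the common kernel of the characters $a\mapsto\chi(\gamma a)$, $\gamma\in\OO$. This kernel is an $\OO^\times$-stable ideal. It is not open, because $\chi|_\OO$ has infinite order. But every nonzero $\OO^\times$-stable ideal of $\mathbb F_p[[\OO]]$ is open by \cite{HMS} Thm.\ 1.1.
\end{proof}

We amplify this by means of Frobenius, as in the comparison of symbolic and ordinary powers in \cite{HH}.

\begin{lemma}\label{lemma:zero}
Let $h\in O[X,Y]$ satisfy $w(h)\geq1/2$ at all points of a coset $x_0\Sigma_{-n}$, and let $j\geq0$ with $(j+1)e<n$. Then the reduction of $h$ modulo $\mathfrak m$ vanishes at $(1,1)$ to order at least $2^j$.
\end{lemma}
\begin{proof}
We may assume that the order of vanishing $s$ is finite. Put
\[
\mu_m:=\inf\{p^{-m}w_{x,p^m}(h):x\in x_0\Sigma_{-n}\}.
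\]
Then $\mu_m\leq s$ for all $m$, and Lemma \ref{lemma:dense} gives $\mu_{-e-1}\geq3$. It therefore suffices to show that $\mu_m\geq2\mu_{m+e}$ whenever $m\geq-n$ and $\mu_{m+e}\geq3$.

Choose a power $Q\geq1$ of $p$ with $3Q\leq\mu_{m+e}<3pQ$, and write
\[
h=\sum_{0\leq a,b<Q}X^aY^bh_{ab}^Q\qquad\text{with $h_{ab}\in O[X,Y]$.}
\]
For a point $x$ of the coset we may also write $h=\sum_{0\leq a,b<Q}(X-x_1)^a(Y-x_2)^bg_{ab}^Q$. When expanded at $x$, the summands involve disjoint sets of monomials. Hence $w_{x,\rho}(g_{ab})\geq w_{x,\rho}(h)/Q-2\rho$. The $h_{ab}$ are $O$-linear combinations of the $g_{ab}$, so they satisfy the same estimate.

With $\rho=p^{m+e}$ this shows that $w(h_{ab})\geq p^{m+e}$ on the whole coset. By Lemma \ref{lemma:dense} we then have $w_{x,p^m}(h_{ab})\geq6p^{m+1}$ for all $x$ in the coset. It follows that $\mu_m\geq6pQ\geq2\mu_{m+e}$.
\end{proof}

\subsection{The growth of invariants}

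\begin{proposition}\label{prop:growth}
Suppose that $r\geq1$. Let $\pi\neq0$ be a smooth representation of $G$ such that $\pi^{G^{(i)}}=0$ for all $i$. Then the sequence $p^{-nr}\dim\pi^{K_n}$ is unbounded.
\end{proposition}
\begin{proof}
We fix a nonzero vector $v\in\pi$.

\textit{Step 1: A commutative subgroup.} In the rational span of the coroots, let $\lambda$ be a vertex of the polytope defined by $\langle\lambda,\alpha\rangle\leq1$ for all $\alpha\in\Phi$. There are linearly independent roots $\beta_1,\ldots,\beta_r$ with $\langle\lambda,\beta_\nu\rangle=1$. Their root subgroups commute, and we identify $A:=\prod_\nu U_{\beta_\nu}$ with $\FF^r$ by means of a Chevalley basis.

Let $n$ be a positive multiple of the denominator of $\lambda$ and put $t_n:=(n\lambda)(p)\in T$. We have $|\langle\lambda,\alpha\rangle|\leq1$ for all roots $\alpha$. Hence $t_nv\in\pi^{K_{n+c_0}}$ with $c_0$ independent of $n$. The element $t_n$ conjugates $p^{-n}\OO^r$ onto $\OO^r\subseteq G_\OO$, which normalizes $K_{n+c_0}$. Therefore
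\begin{equation}\label{f:span}
\dim\pi^{K_{n+c_0}}\geq\dim k[p^{-n}\OO^r]\,v .
\end{equation}

\textit{Step 2: A character of $A$.} Let $\epsilon_\nu$ be the standard basis of $\FF^r$ and put $z_\nu:=[\epsilon_\nu]-1$ in the perfect ring $k[A]$. Suppose that a vector is killed by $z_\nu^{1/p^m}$ for all $m$. Its stabilizer then contains $p^{-m}\epsilon_\nu$ for all $m$ as well as an open subgroup of $T$, and hence it contains $U_{\beta_\nu}$. So the vector is zero by Lemma \ref{lemma:groups}.ii. Applying this successively for $\nu=1,\ldots,r$, we find an $m$ such that $y:=(z_1\cdots z_r)^{1/p^m}$ does not kill $v$.

Let $A_0\subseteq A$ be a compact open subgroup fixing $v$. The ring $k[[p^{-n}A_0]]$ is regular local of dimension $\delta:=r[\FF:\Qp]$. Let $\mathfrak a_n$ be the annihilator of $v$ in this ring. By the Brian\c con--Skoda theorem (\cite{HS} Chap.\ 13), $\mathfrak a_n$ contains the integral closure of $\mathfrak a_n^\delta$. For large $n$ the valuative criterion of integral dependence (\cite{HS} \S6.8) therefore provides a nonnegative valuation $w_n$ on this ring with $w_n(\mathfrak a_n)=1$ and $w_n(y)\leq\delta$.

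The limit of the $w_n$ along an ultrafilter is a valuation $w:k[A]\to[0,\infty]$. It is at least $1$ on the annihilator of $v$, and it is finite and positive on each $z_\nu$. Let $\mathbb L$ be the completed algebraic closure of the associated valued field. The tautological character $A\to\mathbb L^\times$ is a product of nontrivial continuous characters $\chi_\nu:\FF\to1+\mathfrak m$. We put $w_\nu:=w(\chi_\nu(1)-1)$.

Since the $\beta_\nu$ are linearly independent, the stabilizer of $v$ in $T$ acts on $A$ through a group containing $(1+p^c\OO)^r$ for some $c\geq1$. Enlarging $c$ we may assume that $w(\chi_1(\gamma)-1)=w_1$ for all $\gamma\in1+p^c\OO$. Any relation $\sum_ac_a[a]v=0$ now implies
\begin{equation}\label{f:small}
w\Big(\sum_ac_a\prod_\nu\chi_\nu(\gamma_\nu a_\nu)\Big)\geq1\qquad\text{for all $\gamma_1,\ldots,\gamma_r\in1+p^c\OO$.}
\end{equation}

\textit{Step 3: Independent translates.} Put $s:=n^{2r+1}$, and let $D$ be the power of $p$ with $p^{n-1}/n^2<D\leq p^n/n^2$. We claim that for large $n$ the vectors
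\[
[p^{-n}(l_1+j\xi,\,l_2,\ldots,l_r)]\,v\qquad(0\leq l_\nu<D,\ 0\leq j\leq s)
\]
are linearly independent. Their number exceeds $n\,p^{(n-1)r}$, so the proposition then follows from \eqref{f:span}.

By \eqref{f:small} a relation gives a nonzero polynomial $g\in k[X,Y,X_2,\ldots,X_r]$, of degree at most $s$ in $Y$ and less than $D$ in the other variables, such that $w(g)\geq1$ at all the points
\[
X=\chi_1(p^{-n}\gamma_1),\qquad Y=\chi_1(p^{-n}\xi\gamma_1),\qquad X_\nu=\chi_\nu(p^{-n}\gamma_\nu)\quad(\nu\geq2).
\]
For $\nu\geq2$ we use Lagrange interpolation at the nodes $x_l:=\chi_\nu(p^{-n}(1+p^cl))$, $0\leq l<D$. With $v_p$ the $p$-adic valuation we have $w(x_l-x_{l'})=w_\nu p^{c-n+v_p(l-l')}$. Hence
\[
\sum_{l'\neq l}w(x_l-x_{l'})\leq w_\nu p^{c-n}D\log_pD\leq w_\nu p^c/n .
\]
It follows that each coefficient $h\in k[X,Y]$ of $g$, viewed as a polynomial in $X_2,\ldots,X_r$, satisfies $w(h)\geq1-O(1/n)$ at all the above points $(X,Y)$. These points form a coset of the group $\Sigma_{c-n}$ attached to $\chi_1$.

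Choose a nonzero coefficient and divide it by the largest possible power of $X-1$. This lowers its valuation at these points by at most $Dp^{-n}w_1\leq w_1/n^2$. For large $n$ we obtain an $h\in k[X,Y]$ with $w(h)\geq1/2$ on the coset and such that $h(1,Y)$ is nonzero of degree at most $s$. So $h$ vanishes at $(1,1)$ to order at most $n^{2r+1}$. But by Lemma \ref{lemma:zero} this order grows exponentially in $n$. The contradiction proves the claim.
\end{proof}

\section{Cuspidal compact objects}\label{sec:cusp}

\subsection{Reduction to a compact center}

Here $\FF$ is arbitrary.

\begin{lemma}\label{lemma:center}
Let $C\neq0$ be compact and cuspidal.
\begin{itemize}
\item[i.] After twisting $C$ by a smooth character of $G$, its image in $D(G/Z)$ under the left adjoint of inflation is nonzero, compact and cuspidal.
\item[ii.] If $Z=1$, then the cohomology groups of $C$ are admissible.
\end{itemize}
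\end{lemma}
\begin{proof}
i. The $R$-module $H^*(K,C)$ is nonzero, and it is finitely generated by Corollary \ref{coro:finite}.ii. By Lemma \ref{lemma:groups}.iii we may twist so that the augmentation ideal lies in its support. Let $W$ be the injective hull of the trivial $R$-module. Lemma \ref{lemma:duality} and Corollary \ref{coro:finite}.ii show that $\Ext^*(C,\ind_{KZ}^GW)\neq0$. Now $W$ is a union of finite extensions of trivial modules and $C$ is compact. So $\Ext^*(C,\ind_{KZ}^Gk)\neq0$, and this representation is inflated from $G/Z$. The other two properties follow by adjunction.

ii. The space $H^*(K,C)$ is finite dimensional. Hence the lowest cohomology group of $C$ has finite dimensional $K$-invariants and is admissible. Its $K$-cohomology is then finite dimensional, so we may truncate and continue.
\end{proof}

\subsection{The vanishing theorem}

\begin{proposition}\label{prop:vanish}
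Suppose that $\FF\neq\Qp$ and $r\geq1$. Let $C$ be compact and cuspidal. Assume that $\Ext^*(C,V)=0$ for every $V$ in $\Mod(G)$ on which some $G^{(i)}$ acts trivially. Then $C=0$.
\end{proposition}
\begin{proof}
Suppose that $C\neq0$. By Lemma \ref{lemma:center} we may assume that $Z=1$, and then the $H^j(C)$ are admissible. Let $b$ be the largest degree with $H^b(C)\neq0$.

\textit{Step 1: The smooth dual.} We recall its construction from \cite{SS1}. Represent $C$ by a bounded complex and take an injective resolution $k\to\mathcal J^\bullet$ in $\Mod(G)$. The smooth vectors in $\Hom_k^\bullet(C,\mathcal J^\bullet)$ form a complex $C^*$ of injective representations which is bounded below. For every open subgroup $U$ we have $H^i(U,C^*)=\Hom_{D(U)}(C,k[i])$. By Lemma \ref{lemma:duality} the complex $C^*$ is not acyclic. Let $\pi:=H^a(C^*)$ be its lowest nonzero cohomology group. Then
\begin{equation}\label{f:bottom}
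\Hom_{D(U)}(C,k[i])=0\ \text{ for $i<a$,}\qquad\Hom_{D(U)}(C,k[a])=\pi^U .
\end{equation}
We will show that $\pi$ contradicts Proposition \ref{prop:growth}.

\textit{Step 2: We have $a+b\leq r$.} By Corollary \ref{coro:finite}.ii and \eqref{f:bottom} we have $\Ext^i(C,\X_{K_n})=0$ for $i<a$ and all $n$. Since $C$ is compact, the same holds for $C_c^\infty(G,k)=\bigcup_n\X_{K_n}$ and for direct sums of copies of it.

A smooth representation $V$ of a compact open subgroup $U$ has a right resolution by direct sums of copies of $C^\infty(U,k)$. So $\ind_U^GV$ has a right resolution by direct sums of copies of $C^\infty_c(G,k)$. As $C$ is bounded, we conclude that
\[
\Ext^i(C,\ind_U^GV)=0\qquad\text{for $i<a$.}
\]

The semisimple Bruhat--Tits building is contractible of dimension $r$, and $G$ acts on it with compact open stabilizers of facets. Tensoring its oriented chain complex with $\tau:=H^b(C)$ gives a resolution $0\to V_r\to\cdots\to V_0\to\tau\to0$ in which each $V_j$ is a finite sum of representations $\ind_U^GV$. We have $\Ext^{-b}(C,\tau)\neq0$. Hence $\Ext^{j-b}(C,V_j)\neq0$ for some $j\leq r$, which forces $a\leq r-b$.

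\textit{Step 3: We have $\dim\pi^{K_n}=O(p^{nr})$.} By Lemma \ref{lemma:duality} and \eqref{f:bottom}, the space $\pi^{K_n}$ is dual to $H^{d-a}(K_n,C)$, and $H^i(K,C)=0$ for $i>d-a$.

Let $\Lambda:=k[[K]]$ with maximal ideal $\mathfrak n$. Its graded ring is a polynomial ring in $d$ variables. The linear dual $C^\vee$ is a bounded complex of $\Lambda$-modules with finitely generated cohomology. Let $F$ be the $\Lambda$-dual of its minimal free resolution. Then $F\otimes_\Lambda k[K/K_n]$ computes $H^*(K_n,C)$. By minimality $F$ lies in degrees $\leq d-a$. Therefore
\[
H^{d-a}(K_n,C)=M\otimes_\Lambda k[K/K_n],\qquad\text{where $M:=\Ext_\Lambda^{d-a}(C^\vee,\Lambda)$.}
\]
The module $M$ has a finite filtration by subquotients of the modules $\Ext_\Lambda^{d-a-j}(H^j(C)^\vee,\Lambda)$ with $j\leq b$. By Step 2 all these degrees $d-a-j$ are at least $d-r$.

For a finitely generated $\Lambda$-module $M'$, the module $\gr\Ext^i_\Lambda(M',\Lambda)$ is a subquotient of $\Ext^i_{\gr\Lambda}(\gr M',\gr\Lambda)$ (\cite{LvO} III.2), and so its support has dimension at most $d-i$. It follows that $\dim M/M\mathfrak n^l=O(l^r)$. Finally, $\mathfrak n^{dp^n}$ maps to zero in $k[K/K_n]$.

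\textit{Step 4: We have $\pi^{G^{(i)}}=0$ for all $i$.} Put $N:=G^{(i)}$ and $U:=K_mN$ for some $m$. By \eqref{f:bottom} we have $\pi^U=\Ext^a(C,\RInd_U^Gk)$. In view of our hypothesis it suffices to show that $N$ acts trivially on the cohomology of the bounded complex $\RInd_U^Gk$.

We use \eqref{f:RInd}. By the choice of $\mathfrak k$ we have $K_n=K_n'\times K_n''$, where $K'_n$ is open in $N$ and $K''_n$ centralizes $N$. Hence
\[
U\cap g^{-1}K_ng=g^{-1}K_n'g\times\Gamma_g\qquad\text{with $\Gamma_g:=U\cap g^{-1}K_n''g$.}
\]
The restriction from $K_n'$ to $K_{n+1}'$ is zero in positive degrees. By the K\"unneth formula, each value $\varphi(g)$ of a class of level $n$ therefore becomes, at level $n+1$, the restriction of a class on $N\times\Gamma_g$. For $y\in N$ we have $\varphi(y^{-1}g)=(g^{-1}yg)_*\varphi(g)$, and conjugation by $g^{-1}yg\in N$ is trivial on $H^*(N\times\Gamma_g,k)$; concretely, the class in question is inflated from $\Gamma_g$, which $N$ centralizes. So $y\varphi$ and $\varphi$ agree at any level which is contained in both $K_{n+1}$ and $yK_{n+1}y^{-1}$.

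Steps 3 and 4 contradict Proposition \ref{prop:growth}.
\end{proof}

\section{The structure of the compact objects}\label{sec:detect}

Except in Remark \ref{rema:Qp}, we \textbf{assume} in this section that $\FF\neq\Qp$.

\subsection{The detection theorem}

\begin{theorem}\label{thm:detect}
Let $C$ be a compact object of $D(G)$. If $\Ext^*(C,\Ind_P^G\chi)=0$ for all degenerate principal series, then $C=0$.
\end{theorem}
\begin{proof}
We argue by induction on $r$. Let $r=0$, so that $G$ is abelian and every object is cuspidal. If $C\neq0$, then by Lemma \ref{lemma:center}.i we may assume that $G$ is compact. In this case $\X_K$ is a finite extension of characters, and $\Ext^*(C,\X_K)\neq0$ by Corollary \ref{coro:finite}.ii and Lemma \ref{lemma:duality}. This contradicts the hypothesis.

Let $r\geq1$. For a proper parabolic subgroup $P=LN$, let $C_L$ be the image of $C$ under the left adjoint of $\Ind_P^G$. It is compact by \S\ref{subsec:compact}. By transitivity of induction it satisfies the hypothesis for $L$, and so $C_L=0$. This means that $C$ is cuspidal.

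In the same way, a degenerate principal series of $G/G^{(i)}$ inflates to one of $G$. So the image of $C$ in $D(G/G^{(i)})$ under the left adjoint of inflation vanishes by induction. Proposition \ref{prop:vanish} now shows that $C=0$.
\end{proof}

\begin{corollary}\label{coro:eigen}
\begin{itemize}
\item[i.] A morphism of compact objects is an isomorphism if it is bijective on $\Ext^*(-,\Ind_P^G\chi)$ for all degenerate principal series.
\item[ii.] Let $C$ be compact and $f\in\End(C)$. If $c\in k$ is an eigenvalue of $f$ on $\Ext^*(C,V)$ for some $V$ in $D(G)$, then it is an eigenvalue of $f$ on some $\Ext^*(C,\Ind_P^G\chi)$.
\end{itemize}
\end{corollary}
\begin{proof}
For i.\ apply the theorem to the cone. For ii.\ note that $f-c$ is not an isomorphism and that the spaces $\Ext^*(C,\Ind_P^G\chi)$ are finite dimensional.
\end{proof}

\subsection{The nilpotence theorem}

\begin{theorem}\label{thm:nilp}
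Let $C$ be compact and $f\in\End(C)$. If $f$ is nilpotent on $\Ext^*(C,\Ind_P^G\chi)$ for every degenerate principal series, then $f$ is nilpotent.
\end{theorem}
\begin{proof}
We again use induction on $r$. For each of the finitely many proper standard parabolic subgroups, the endomorphism of $C_L$ induced by $f$ satisfies the hypothesis and is therefore nilpotent. So a power of $f$ kills $\Ext^*(C,V)$ for all induced $V$; for $r=0$ this is vacuous. By Corollary \ref{coro:finite}.i the $R$-module $M:=f^mH^*(K,C)$ is finitely generated for large $m$.

For $c\in k^\times$, Corollary \ref{coro:eigen}.i shows that $f-c$ is an automorphism of $C$. It commutes with $f$, and hence $(f-c)M=M$. View $M$ as a finitely generated module over the polynomial ring $R[t]$, with $t$ acting by $f$. We have just seen that every closed point of its support lies on $t=0$. By the Nullstellensatz $f$ is nilpotent on $M$, and therefore on $H^*(K,C)=\Ext^*(\X_K,C)$.

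The objects $C'$ for which $f$ is nilpotent on $\Ext^*(C',C)$ form a thick subcategory. It contains $\X_K$ and hence $C$.
\end{proof}

\subsection{Endomorphism rings}

\begin{corollary}\label{coro:PI}
Let $A$ be the endomorphism ring of a compact object $C$. The Jacobson radical $\rad(A)$ is nil, and there is an embedding
\[
A/\rad(A)\hookrightarrow\prod_{j=1}^l M_{n_j}(k_j)
\]
in which the $k_j$ are finitely generated extensions of $k$ of transcendence degree at most $\dim\mathbf T$. In particular $A/\rad(A)$ satisfies a polynomial identity, and $C$ is a finite direct sum of indecomposable objects.
\end{corollary}
\begin{proof}
An element of $\rad(A)$ is nilpotent on every finite dimensional $A$-module. So it is nilpotent by Theorem \ref{thm:nilp}.

The smooth characters of a Levi subgroup $L$ are trivial on the root subgroups and on pro-$p$ subgroups. They therefore factor through a finitely generated discrete abelian quotient $\Omega_L$ of rank at most $\dim\mathbf T$, which we may take without $p$-torsion. The ring $k[\Omega_L]$ is a finite product of Laurent polynomial rings. With $P$ running over the standard parabolic subgroups, put
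\[
\mathcal R:=\prod_Pk[\Omega_L],\qquad\mathbf Y:=\bigoplus_P\Ind_P^Gk[\Omega_L],\qquad V:=\Ext^*(C,\mathbf Y).
\]
The $\mathcal R$-module $V$ is finitely generated. It suffices to check this for $C=\X_K$. Then $V$ is a finite sum of modules $H^*(P\cap gKg^{-1},k)\otimes_kk[\Omega_L]$ by the Mackey formula.

Each $\Ind_P^G\chi$ has a finite resolution by direct summands of finite sums of copies of $\mathbf Y$. By Theorem \ref{thm:nilp}, an element of $A$ which is nilpotent on $V$ is therefore nilpotent.

The actions of $A$ and $\mathcal R$ on $V$ commute. We claim that $V$ has a finite filtration, stable under both, with quotients $V_j$ of the following kind: $V_j$ is torsion free over $\mathcal R/\mathfrak p_j$ for a prime ideal $\mathfrak p_j$ with residue field $k_j$, and $V_j\otimes_{\mathcal R}k_j$ is a simple $A\otimes_kk_j$-module. Indeed, let $\mathfrak p$ be a maximal associated prime of $V$. The submodule $V[\mathfrak p]$ killed by $\mathfrak p$ is torsion free over $\mathcal R/\mathfrak p$. Intersect it with a simple submodule of its generic fiber, pass to the quotient, and use that $V$ is noetherian.

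Let $\mathfrak a\subseteq A$ be the common annihilator of the $V_j$. Then $A/\mathfrak a$ embeds into a product of matrix algebras over the $k_j$. The ideal $\mathfrak a$ is nilpotent on $V$, so it is nil and lies in $\rad(A)$. Conversely, the image of $\rad(A)$ in $\End_{k_j}(V_j\otimes k_j)$ is a multiplicatively closed set of nilpotent operators. By Levitzki's theorem it spans a nilpotent ideal in the image of $A\otimes_kk_j$, and so it kills this simple module. Hence $\mathfrak a=\rad(A)$.

For the last assertion note that $A$ contains at most $\sum_jn_j$ nonzero orthogonal idempotents.
\end{proof}

\begin{remark}
Let $G={\rm SL}_2(\FF)$ have no element of order $p$. By Shotton's theorem \cite{Sho}, a finitely presented representation $V$ has a left resolution by compact inductions of finite dimensional representations of compact open subgroups. These are compact objects, and $\Mod(G)$ has global dimension at most $d+1$. Hence $V$ is compact. All the above results therefore apply to $V$ and to the ordinary endomorphism ring $\End_G(V)$.
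\end{remark}

\begin{remark}\label{rema:Qp}
\begin{itemize}
\item[i.] Theorem \ref{thm:detect} fails for $G={\rm PGL}_2(\Qp)$ and $p\geq5$. By \cite{Bre} a supersingular irreducible representation $\pi$ is the cokernel of an injective endomorphism of the compact induction of a weight, and so it is compact. By \cite{Pas} \S5 it is the only irreducible object in its block, and $\Ext$-groups between representations of finite length can be computed among locally finite representations. So $\pi$ has no $\Ext$-groups with degenerate principal series.
\item[ii.] The hypothesis $\FF\neq\Qp$ enters only through Proposition \ref{prop:growth}. For arbitrary $\FF$ a nonzero compact object $C$ still has a nonzero $\Ext$-group with some admissible representation. If $C$ is not cuspidal, pass to a Levi subgroup. If it is cuspidal, apply Lemma \ref{lemma:center} and map onto the top cohomology group. The proof of Theorem \ref{thm:nilp} then shows that admissible representations also detect nilpotence.
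\end{itemize}
\end{remark}

\end{document}
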